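\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RE}{Re}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Butterfly Velocity at Low Temperature]{On the Butterfly Velocity of Interacting Lattice Systems at Low Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Gibbs states of quantum lattice systems with non-negative finite range interactions. A bound on local free energies defines an energy scale $E$. We show that, up to logarithmic factors, the thermal dynamics is generated by an effective Hamiltonian with terms of size $E$ and range $E^{-1/2}$. This gives quasi-locality estimates and Lieb-Robinson bounds with velocity $\sqrt E$, up to logarithms, uniformly in the volume. For the repulsive Hubbard model, in any dimension and at any coupling, we verify the assumption with $E$ of order $\max\{\mu,0\}+T\log(1/T)$, where the chemical potential $\mu$ is measured from the bottom of the band. At $\mu=0$ this proves, up to logarithms, the predicted upper bound $T^{1-1/z}$, with $z=2$, on the speed of information.
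\end{abstract}

\maketitle

\section{Introduction}

The Lieb-Robinson bound \cite{LR,HK,NS} limits the speed at which information travels through a quantum lattice system. As an estimate in operator norm it holds in all states at once, so its velocity is set by the microscopic couplings. In a cold system one often expects a much smaller speed. Blake \cite{Blake} and Roberts and Swingle \cite{RS} predicted that the \emph{butterfly velocity}, which describes the growth of commutators in the Gibbs state at temperature $T$, scales as
\begin{equation}\label{conj}
v_B\sim T^{1-1/z},
\end{equation}
where $z$ is the dynamical exponent. For a gas of particles at the bottom of a band one has $z=2$, and \eqref{conj} is the thermal velocity $\sqrt T$.

Proving an upper bound of this type for an interacting many-body system has been an open problem, see \cite{YL,OYL}. The temperature dependence of $v_B$ was constrained in \cite{HH,SS}, but these constraints do not force it to vanish. Energy dependent velocity bounds are known for a single particle, e.g.\ \cite{APSS}. For frustration-free systems, versions of $z\ge2$ are known which relate the spectral gap to ground state correlations \cite{GH,MSW}.

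The work closest to ours is that of Osborne, Yin and Lucas \cite{OYL}. For repulsive particles at low energy per particle they bound the mean velocity, averaged over all particles. As they point out, this does not control information, which may be carried by a few fast particles or handed on from one particle to the next. They ask for a bound on commutators. They also ask whether the dynamics is generated by a Hamiltonian with terms of size $T$ and range $T^{-1/z}$. Our goal is to answer both questions for $z=2$, up to logarithms, at positive density and without a weak coupling assumption.

Section~\ref{sec:model} describes the systems and our one assumption, a static bound which defines an energy scale $E$. It holds for repulsive lattice fermions with $E$ of order $\max\{\mu,0\}+T\log(1/T)$, so that $\sqrt E$ is essentially the larger of the Fermi velocity and the thermal velocity. We also introduce there the weighted norms in which all results are stated. They are a thermal version of the two-sided restriction of observables to a subspace, used for localized systems in \cite{EKS,ARSS}.

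The tools are collected in Section~\ref{sec:prelim}. The central one is an operator inequality for the energy current. It is proved by squaring a deformed Hamiltonian, as in the gap estimates of Knabe \cite{Knabe} and Gosset and Mozgunov \cite{GM}, except that our deformation is by complex phases. We combine it with filter functions \cite{Hastings} and with spectral truncation, a device familiar from \cite{AKL,KS}.

Our main results are in Sections~\ref{sec:eff}, \ref{sec:ql} and \ref{sec:LR}. In Section~\ref{sec:eff} we construct the effective Hamiltonian by an induction over frequency scales. In Section~\ref{sec:ql} we deduce that any observable, evolved for time $t$, can be approximated with accuracy $\eps$ within distance
\[
\big(\sqrt E\,|t|+E^{-1/2}\big)\times\big(\text{a power of }\log\tfrac{2+|t|}{\eps E}\big)
\]
of its support. Section~\ref{sec:LR} gives the corresponding bound for out-of-time-order commutators of low frequency observables. Appendix~\ref{app:fermi} verifies the assumption for fermions. Appendix~\ref{app:opt} shows that the exponent $1/2$ in the quasi-locality estimate is optimal, and that its velocity must contain a logarithm of the time.

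Because of this logarithm, our bounds improve on the usual ones for times up to $\exp(E^{-c})$, and not in the limit $t\to\infty$ at fixed temperature. We have not optimized the powers of the logarithms. We do not obtain the stronger bound which \eqref{conj} predicts for $z>2$, and we do not know if our assumption holds with small $E$ for the Heisenberg ferromagnet.

\section{Lattice systems at low temperature}\label{sec:model}

\subsection{Model and assumptions}

Let $\Lambda\subset\Z^\nu$ be finite, with the $\ell^\infty$-distance. For $X\subset\Lambda$ put $X_r=\{x\in\Lambda:\dist(x,X)\le r\}$, so that $(X_r)_{r'}\subset X_{r+r'}$. We are given unital $*$-algebras $\A(X)$ of operators on a finite-dimensional Hilbert space. They increase with $X$ and commute for disjoint sets. We are also given a self-adjoint operator $N$ which commutes with $\A:=\A(\Lambda)$. For spin systems one may take all local operators and $N=0$. For fermions, $N$ is the particle number and $\A(X)$ consists of the number conserving observables in $X$.

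The Hamiltonian is
\begin{equation}\label{ham}
H=\sum_{x\in\Lambda}h_x,\qquad h_x\in\A(\{x\}_R),\qquad 0\le h_x\le J,
\end{equation}
with $R,J\ge1$. We write $H_f=\sum_xf(x)h_x$ for a function $f$, and $H_Y=\sum_{x\in Y}h_x$ for a set $Y$. The dynamics and the Gibbs state at temperature $T=1/\beta$ are
\[
\tau_t(A)=e^{itH}Ae^{-itH},\qquad \rho=\mathcal Z^{-1}e^{-\beta(H-\mu N)},\quad\tr\rho=1 .
\]
The free energy gained by halving the interactions in $Y$ is
\[
\Phi(Y)=\beta^{-1}\log\big(\mathcal Z^{-1}\tr e^{-\beta(H-\mu N-H_Y/2)}\big).
\]
Our standing assumption is that $E$ is a number with
\begin{equation}\label{ass}
\beta^{-1}\le E\le1\qquad\text{and}\qquad\Phi(Y)\le E\,(1+\sqrt E\diam Y)^\nu\quad\text{for all }Y\subset\Lambda .
\end{equation}
Thus a cube of side $E^{-1/2}$ holds an energy of order at most $E$. We require neither translation invariance nor a spectral gap.

The main example is the repulsive Fermi gas on a rectangular box $\Lambda$, with a finite set $S$ of spin states:
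\begin{equation}\label{fermi}
H=\sum_{\{x,y\}}\sum_{\alpha\in S}(c_{x\alpha}-c_{y\alpha})^*(c_{x\alpha}-c_{y\alpha})+\sum_{x,y\in\Lambda}\sum_{\alpha,\alpha'\in S}w_{x\alpha,y\alpha'}\,n_{x\alpha}n_{y\alpha'} .
\end{equation}
The first sum runs over nearest neighbor edges and $n_{x\alpha}=c_{x\alpha}^*c_{x\alpha}$. The coefficients lie in $[0,w_{\max}]$ and vanish for $|x-y|>R$. We let $h_x$ consist of half of each edge term at $x$ and of the interaction terms with first index $x$. This includes the Hubbard model at any repulsive coupling. Since $n_{x\alpha}^2=n_{x\alpha}$, it also allows for a bounded non-negative external potential.

\begin{proposition}[Energy Scale of the Fermi Gas]\label{prop:fermi}
There is $C_*=C_*(\nu,|S|)$ such that, for $\beta\ge2$ and $\mu\in\R$, the model \eqref{fermi} satisfies \eqref{ass} with
\[
E=C_*\big(\max\{\mu,0\}+\beta^{-1}\log\beta\big),
\]
provided that this number is at most $1$.
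\end{proposition}

The proof is in Appendix~\ref{app:fermi}. By the Jordan-Wigner transform, the proposition also covers the XX and antiferromagnetic XXZ chains near their saturation field.

Outside the appendices, $C$ and $c$ denote positive constants which depend only on $\nu,R,J$ and may change from line to line. Numbered constants have the same dependence.

\subsection{Thermal norms and low frequency observables}

With $\|\cdot\|_{S^p}$ the Schatten norms, define for $a,b\ge0$ and $a+b\le\beta$
\[
\|A\|_{a,b}=\big\|\rho^{a/\beta}A\rho^{b/\beta}\big\|_{S^{\beta/(a+b)}} .
\]
In particular, $\|A\|_{0,0}=\|A\|$ and $\|A\|_{0,\beta/2}^2=\tr\rho A^*A$. Roughly speaking, $\|A\|_{0,b}$ tests $A$ on states obtained from equilibrium by adding an energy of order $1/b$.

These norms do not change if $A$ is multiplied on either side by $e^{itH}$. They satisfy $\|A^*\|_{a,b}=\|A\|_{b,a}$, and $\|A\|_{a,a}\le\|B\|_{a,a}$ if $0\le A\le B$. By H\"older's inequality they are non-increasing in $a$ and $b$, and
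\begin{equation}\label{holder}
\|A^*MB\|_{a,b}\le\|A\|_{0,a}\|M\|\,\|B\|_{0,b}.
\end{equation}

We say that $B\in\A$ has \emph{bandwidth} $\Omega$ if it has no matrix elements between eigenspaces of $H$ whose energies differ by more than $\Omega$. Then $z\mapsto\tau_z(B)$ is entire, of exponential type at most $\Omega$, and has constant norm on $\R$. The Phragm\'en-Lindel\"of theorem gives $\|\tau_z(B)\|_{a,b}\le e^{\Omega|\operatorname{Im}z|}\|B\|_{a,b}$. As $B$ commutes with $N$, we have $B\rho^{a/\beta}=\rho^{a/\beta}\tau_{-ia}(B)$. Hence
\begin{equation}\label{band}
\|B\|_{0,a+b}\le e^{a\Omega}\|B\|_{a,b},\qquad\|AB\|_{0,a+b}\le e^{a\Omega}\|A\|_{0,a}\|B\|_{0,b}.
\end{equation}

Fix a real even function $\chi$ which equals $1$ on $[-\frac12,\frac12]$, vanishes outside $[-1,1]$, and has the form $\chi(\omega)=\int\varphi(u)e^{i\omega u}du$ with $|\varphi(u)|\le Ce^{-2\sqrt{|u|}}$. A cutoff function of Gevrey order less than $2$ will do. For $s>0$ define the filter
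\[
\F_s(A)=\int\varphi(u)\,\tau_{su}(A)\,du .
\]
It multiplies matrix elements with energy difference $\omega$ by $\chi(s\omega)$. So $\F_s(A)$ has bandwidth $1/s$, $\F_s(H)=H$, and $\F_{s'}\F_s=\F_{s'}$ for $s'\ge2s$. The filter preserves self-adjointness and is bounded by $\|\varphi\|_{L^1}$ in each of our norms. For large $K$,
\begin{equation}\label{tail}
\int_{|u|>K^2}|\varphi(u)|\,du\le e^{-K}.
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Local approximations}

We will use the ordinary Lieb-Robinson bound in the following form.

\begin{lem}[Locality in Operator Norm]\label{lem:LR}
Let $G=\sum_ig_i$ with self-adjoint $g_i\in\A(Z_i)$, where $\|g_i\|\le\lambda$, $\diam Z_i\le D$, and each $Z_i$ meets at most $m$ of the sets $Z_j$. Let $A\in\A(X)$, let $G'$ be the sum of the terms with $Z_i\subset X_r$, and put $A(t)=e^{itG'}Ae^{-itG'}$. Then, with $C_m$ depending only on $m$,
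\[
\lambda^{-1}\|[G-G',A(t)]\|+\|e^{itG}Ae^{-itG}-A(t)\|\le C_m|X|\,\|A\|\,e^{C_m\lambda|t|-r/D}.
\]
\end{lem}

\begin{proof}
The iteration in \cite{HK,NS} bounds $\|[g_j,A(t)]\|$ by $2\lambda\|A\|\sum_{n\ge0}p_{n,j}(2\lambda|t|)^n/n!$. Here $p_{n,j}$ counts the sequences $X,Z_{i_1},\dots,Z_{i_n},Z_j$ in which consecutive sets meet. We have $\sum_jp_{n,j}\le|X|m^{n+1}$. If $Z_j\not\subset X_r$, then $p_{n,j}=0$ unless $n+1>r/D$. Inserting the factor $e^{n+1-r/D}\ge1$ bounds the first term. Duhamel's formula then bounds the second.
\end{proof}

For self-adjoint $B\in\A$ define the seminorm
\[
d_s(B,X)=\min\{\|B-B_0\|_{0,s}:\ B_0=B_0^*\in\A(X)\}.
\]
The next lemma converts smallness in a thermal norm into smallness in operator norm.

\begin{lem}[Truncation]\label{lem:trunc}
Let $0<2s\le\beta$, $m>0$, and let $K\ge1$ be an integer. Suppose that $B=B^*$ has bandwidth $1/s$, $\|B\|_{0,s/K}\le m$ and $d_s(B,X)\le\delta$. Then there is a self-adjoint $\tilde B\in\A(X)$ with
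\[
\|\tilde B\|\le16m,\qquad\|B-\tilde B\|_{0,2s}\le3\delta+16m\,2^{-K}.
\]
\end{lem}

\begin{proof}
Let $B_0$ attain $d_s(B,X)$, and let $\Pi$ be its spectral projection for eigenvalues of modulus larger than $16m$. Put $s_j=s+js/K$ and $b_j=\|\Pi B_0\|_{0,s_j}$. Since $\Pi=M\Pi B_0$ with $\|M\|\le1/(16m)$, we have $\|\Pi\|_{0,s_j}\le\min\{1,b_j/(16m)\}$. By \eqref{band},
\[
b_{j+1}\le\delta+\|\Pi B\|_{0,s_{j+1}}\le\delta+e^2m\|\Pi\|_{0,s_j},\qquad0\le j<K .
\]
Thus $b_1\le\delta+8m$ and $b_{j+1}\le\delta+b_j/2$, which gives $b_K\le2\delta+16m2^{-K}$. Take $\tilde B=(1-\Pi)B_0$.
\end{proof}

\subsection{Local energies and the energy current}

The exponent $z=2$ originates in the following consequence of $h_x\ge0$.

\begin{lem}[Current Inequality]\label{lem:current}
Let $f:\Lambda\to\R$ satisfy $|f(x)-f(y)|\le|x-y|/\ell$, and let $g\ge0$ equal $1$ on $(\supp f)_{2R}$. For every $\kappa>0$,
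\[
[H,H_f]=(H_g+\kappa^2)\,M\,(H_g+\kappa^2)\qquad\text{with}\quad\|M\|\le\frac C{\kappa\ell}.
\]
\end{lem}

\begin{proof}
Put $\theta_x=\pm\kappa\ell f(x)$ and $D=\sum_xg(x)e^{i\theta_x}h_x$. Then
\[
0\le D^*D=H_g^2+\sum_{x,y}g(x)g(y)\big(e^{i(\theta_y-\theta_x)}-1\big)h_xh_y .
\]
If $|x-y|>2R$, then $h_xh_y=h_yh_x\ge0$. The terms $(x,y)$ and $(y,x)$ add up to $2g(x)g(y)(\cos(\theta_y-\theta_x)-1)h_xh_y\le0$, and we drop them.

In each remaining non-zero term $g(x)=g(y)=1$. We write
\[
e^{i(\theta_y-\theta_x)}-1=i(\theta_y-\theta_x)+r_{xy},\qquad r_{yx}=\overline{r_{xy}},\quad|r_{xy}|\le2R^2\kappa^2 .
\]
The linear parts sum to $\pm i\kappa\ell[H,H_f]$. The remainders sum to at most $C\kappa^2H_g$, because
\[
r_{xy}h_xh_y+r_{yx}h_yh_x\le|r_{xy}|(h_x^2+h_y^2)\le J|r_{xy}|(h_x+h_y).
\]
Hence $\mp i\kappa\ell[H,H_f]\le H_g^2+C\kappa^2H_g\le C(H_g+\kappa^2)^2$, which is the claim.
\end{proof}

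For the rest of this section we fix a set $Y$, a time $s_*$ and an integer $K$ with
\begin{equation}\label{adm}
K\ge K_0,\qquad1\le s_*\le\beta/4,\qquad s_*\Phi(Y)\le1/4,\qquad J|Y|s_*\le2^K .
\end{equation}
Here $K_0=K_0(\nu,R,J)$ is a sufficiently large constant.

\begin{lem}[Two-Sided Energy Bound]\label{lem:two}
For $0<s\le s_*$ we have $\|H_Y\|_{s,s}\le1/s$.
\end{lem}

\begin{proof}
Let $p=\beta/(2s)\ge2$, with conjugate exponent $q$. By duality there is $M\ge0$ with $\|M\|_{S^q}=1$ such that
\[
\|H_Y\|_{s,s}=\zeta\tr\omega H_Y,\qquad\omega=\zeta^{-1}\rho^{1/(2p)}M\rho^{1/(2p)},\qquad\zeta=\tr\rho^{1/p}M\in(0,1].
\]
The relative entropy $D(\omega\|\rho)=\tr\omega(\log\omega-\log\rho)$ is at most the sandwiched R\'enyi divergence of any order $q>1$ \cite{MDSFT}. That is,
\[
D(\omega\|\rho)\le p\log\big\|\rho^{-1/(2p)}\omega\rho^{-1/(2p)}\big\|_{S^q}=p\log(1/\zeta).
\]
The Gibbs variational principle gives $\frac\beta2\tr\omega H_Y\le\beta\Phi(Y)+D(\omega\|\rho)$. Therefore
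\[
\|H_Y\|_{s,s}\le2\Phi(Y)+s^{-1}\zeta\log(1/\zeta)\le\big(\tfrac12+\tfrac1e\big)s^{-1}.\qedhere
\]
\end{proof}

We now show that a local energy which is smoothed over a length $\ell\gg\sqrt s$ has little weight at frequencies above $1/s$.

\begin{lem}[Smoothed Local Energies]\label{lem:one}
Let $0<s\le s_*$ and $\ell\ge\max\{K^2\sqrt s,2R\}$. Let $f:\Lambda\to[0,1]$ have Lipschitz constant at most $1/\ell$ and satisfy $(\supp f)_{2K\ell}\subset Y$. Then
\[
\|H_f\|_{0,s}\le\frac Cs,\qquad\|H_f-\F_s(H_f)\|_{0,s}\le\frac{CK}{\ell\sqrt s}.
\]
\end{lem}

\begin{proof}
Put $m=4e^{1/2}\|\varphi\|_{L^1}$. Whenever $\supp f\subset Y$, \eqref{band} and Lemma~\ref{lem:two} give
\begin{equation}\label{low}
\|\F_s(H_f)\|_{0,s}\le e^{1/2}\|\varphi\|_{L^1}\|H_Y\|_{s/2,s/2}\le m/(2s).
\end{equation}
Keep $\ell$ fixed and let $s$ range over $0<s\le\min\{s_*,\ell^2/K^4\}$. We prove by induction on $k=0,\dots,K$ that, for all $f:\Lambda\to[0,1]$ with Lipschitz constant at most $1/\ell$,
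\begin{equation}\label{boot}
\|H_f\|_{0,s}\le m/s\qquad\text{if }(\supp f)_{2k\ell}\subset Y\text{ and }J|Y|s\le2^k.
\end{equation}
For $k=0$ this follows from $\|H_f\|\le J|Y|$.

Let $k\ge1$ and $g(x)=\max\{0,1-\dist(x,(\supp f)_{2R})/\ell\}$. Then $\supp g\subset(\supp f)_{2\ell}$, so the induction hypothesis gives $\|H_g\|_{0,a}\le m/a$ for $0<a\le s/2$. We have the finite decomposition
\[
H_f-\F_s(H_f)=\sum_{j\ge1}B_j,\qquad B_j=(\F_{a_j}-\F_{2a_j})(H_f),\quad a_j=2^{-j}s .
\]
Here $B_j$ has bandwidth $1/a_j$, and
\[
B_j=a_j\int\psi(u)\,\tau_{a_ju}(i[H,H_f])\,du,
\]
where $\psi$ is the Schwartz function with Fourier transform $(\chi(\omega)-\chi(2\omega))/(i\omega)$. By \eqref{band}, \eqref{holder} and Lemma~\ref{lem:current} with $\kappa=s^{-1/2}$,
\[
\|B_j\|_{0,s}\le e\|B_j\|_{a_j,s/2}\le Ca_j\frac{\sqrt s}\ell\Big(\frac m{a_j}+\frac1s\Big)\Big(\frac{2m}s+\frac1s\Big)\le\frac C{\ell\sqrt s}.
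\]
We use this for $j\le2K$. For the other terms we use $\|[H,H_f]\|\le C|Y|/\ell$ and $|Y|s^{3/2}\le(|Y|s_*)^{3/2}\le4^K$. These give
\[
\sum_{j>2K}\|B_j\|\le C4^{-K}s|Y|/\ell\le C/(\ell\sqrt s).
\]
Altogether,
\begin{equation}\label{high}
\|H_f-\F_s(H_f)\|_{0,s}\le\frac{CK}{\ell\sqrt s}\le\frac C{Ks},
\end{equation}
with $C$ independent of $k$. For large $K_0$, \eqref{low} and \eqref{high} imply \eqref{boot}. The case $k=K$ of \eqref{boot} and \eqref{high} is the lemma.
\end{proof}

As a consequence, a short time step can be implemented by a local unitary with moderate accuracy.

\begin{lem}[One Time Step]\label{lem:step}
Let $0<\sigma\le s_*$, $\ell\ge\max\{K^2\sqrt\sigma,2R\}$, $X_{2(K+1)\ell}\subset Y$ and $\theta\in\R$. There is a unitary $U\in\A(X_{2\ell})$ such that, for all $A\in\A(X)$,
\[
\|\tau_\theta(A)-U^*AU\|_{\sigma,\sigma}\le C\Big(\frac{\theta^2}{\sigma^2}+\frac{K|\theta|}{\ell\sqrt\sigma}\Big)\|A\| .
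\]
\end{lem}

\begin{proof}
Assume $\|A\|=1$. H\"older's inequality gives $\|\tau_z(A)\|_{\sigma,\sigma}\le1$ for $|\operatorname{Im}z|\le\sigma$. By Cauchy's estimate for the second derivative,
\begin{equation}\label{taylor}
\|\tau_\theta(A)-A-i\theta[H,A]\|_{\sigma,\sigma}\le\theta^2/\sigma^2 .
\end{equation}
Let $f(x)=\max\{0,1-\dist(x,X_R)/\ell\}$, $G=H_f\in\A(X_{2\ell})$ and $U=e^{-i\theta G}$. Then $[H,A]=[G,A]$. With $B=U-1+i\theta G$,
\begin{equation}\label{expand}
U^*AU-A-i\theta[H,A]=(U-1)^*A(U-1)+B^*A+AB .
\end{equation}
Lemma~\ref{lem:one} applies to $f$ with $s=\sigma/2$. It gives $\|U-1\|_{0,\sigma}\le|\theta|\|G\|_{0,s}\le C|\theta|/\sigma$. Next, $B=\theta\,\xi(G)G$ for a function $\xi$ with $|\xi(y)|\le\min\{2,|\theta y|\}$. Splitting the last factor $G$ and using \eqref{band}, we find
\[
\|B\|_{0,\sigma}\le2|\theta|\,\|G-\F_s(G)\|_{0,s}+e\,\theta^2\|G\|_{0,s}\|\F_s(G)\|_{0,s}\le C\Big(\frac{K|\theta|}{\ell\sqrt\sigma}+\frac{\theta^2}{\sigma^2}\Big).
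\]
Now estimate \eqref{expand} by \eqref{holder} and compare with \eqref{taylor}.
\end{proof}

\section{The effective Hamiltonian}\label{sec:eff}

Our first main result replaces $H$ by a Hamiltonian with small terms. Given an integer $K$, set
\begin{equation}\label{scales}
s_*=\frac1{K^{60}E},\qquad L_*=K^{30}\sqrt{s_*}=E^{-1/2}.
\end{equation}
Tile $\Z^\nu$ by a grid of cubes with $\lceil L_*\rceil^\nu$ sites. We call their non-empty intersections $Q$ with $\Lambda$ \emph{blocks}.

\begin{thm}[Effective Hamiltonian]\label{thm:eff}
There is a constant $C_1$ such that the following holds if $K\ge C_1\log(2/E)$ and $K^{60}E\le1$. For each block $Q$ there is a self-adjoint $k_Q\in\A(Q_{R+L_*})$ with
\[
\|k_Q\|\le CK^{61}E,\qquad\|\F_{s_*}(H_Q)-k_Q\|_{0,2s_*}\le2^{-K/2}.
\]
\end{thm}

Since $H=\sum_Q\F_{s_*}(H_Q)$, the Hamiltonian $\sum_Qk_Q$ agrees with $H$ in the thermal norm up to an error $2^{-K/2}$ per block. This is smaller than any prescribed power of $E$ once $K$ is a large multiple of $\log(2/E)$. For $E$ of order $T$ it is the picture proposed in \cite{OYL}. That non-negative terms become small when compressed to low energies was used in \cite{SaSo}, but such compressions are not local. The content of the theorem is that the range can be as short as $E^{-1/2}$. Lemma~\ref{lem:LR} alone would give a range of order $1/E$, and thus no gain in the velocity.

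The theorem will follow from a locality property of the filter.

\begin{proposition}[Locality of Filtered Observables]\label{prop:filter}
Assume \eqref{adm}. Let $1\le s\le s_*$, $L=K^{30}\sqrt s$ and $X_L\subset Y$. Then, for all self-adjoint $A\in\A(X)$ and $|t|\le K^5s$,
\begin{equation}\label{ind}
d_s\big(\tau_t\F_s(A),X_L\big)\le s^72^{-K}\|A\| .
\end{equation}
\end{proposition}

\begin{proof}
Throughout, $A$ is self-adjoint with $\|A\|\le1$. First let $s\le K^3$. In
\[
\tau_t\F_s(A)=\int\varphi(u)\tau_{t+su}(A)\,du
\]
we discard $|u|>K^2$, using \eqref{tail}. For the other $u$ we have $|t+su|\le2K^8$. Lemma~\ref{lem:LR} approximates $\tau_{t+su}(A)$ in $\A(X_L)$ up to $C|Y|\exp(CK^8-K^{30}/(2R))$. As $|Y|\le2^K$, this proves \eqref{ind}.

Now assume \eqref{ind} for some $s$ and all $X$, $A$, $t$. We prove it for $s'=K^3s\le s_*$. Write $\delta=s^72^{-K}$ and $L=K^{30}\sqrt s$. We have $\F_{s'}(A)=\int\varphi(u)\tau_{s'u}\F_s(A)\,du$ and $K^2s'=K^5s$. So \eqref{ind} and \eqref{tail} give
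\begin{equation}\label{zero}
d_s(\F_{s'}(A),X_L)\le C\delta\qquad\text{if }A\in\A(X),\ X_L\subset Y .
\end{equation}
It remains to reach longer times. For $k\ge0$ let
\[
\Delta_k=\sup d_{s'}\big(\tau_t\F_{s'}(A),X_{2kL}\big),
\]
the supremum being over $|t|\le K^5s'$, sets $X$ with $X_{2kL}\subset Y$, and $A\in\A(X)$. Clearly $\Delta_0\le C$. We claim that
\begin{equation}\label{rec}
\Delta_{k+1}\le CK^{19}\delta+\tfrac12\Delta_k .
\end{equation}
Given this, $\Delta_K\le CK^{19}\delta+C2^{-K}\le K^{21}\delta=(s')^72^{-K}$. Since $2KL\le K^{30}\sqrt{s'}$, this is \eqref{ind} for $s'$.

To prove \eqref{rec}, let $X_{2(k+1)L}\subset Y$, $A\in\A(X)$ and $|t|\le K^8s$. Choose
\[
n=K^{19},\qquad\theta=t/n,\qquad\ell=K^{10}\sqrt s,\qquad\sigma=s/(2K).
\]
Then $|\theta|\le K^{-11}s$ and $2(n+K)\ell\le L$. We may therefore apply Lemma~\ref{lem:step} $n$ times in succession, starting from $A_0=A$. This produces self-adjoint operators $A_j\in\A(X_{2j\ell})\subset\A(X_L)$ with $\|A_j\|\le1$, whose defects $D_j=\tau_\theta(A_j)-A_{j+1}$ satisfy
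\[
\|D_j\|_{\sigma,\sigma}\le C(K^{-20}+K^{-39/2}),\qquad0\le j<n .
\]
By \eqref{band}, $\|\F_s(D_j)\|_{0,s/K}\le CK^{-39/2}\le1/(32n)$. The induction hypothesis, applied to $A_j$ and $A_{j+1}$ on the set $X_L$, gives $d_s(\F_s(D_j),X_{2L})\le2\delta$. Lemma~\ref{lem:trunc} now provides self-adjoint $\tilde D_j\in\A(X_{2L})$ with
\begin{equation}\label{defect}
\|\tilde D_j\|\le\frac1{2n},\qquad\|\F_s(D_j)-\tilde D_j\|_{0,2s}\le7\delta .
\end{equation}
Put $t_j=(n-1-j)\theta$. Telescoping gives $\tau_t(A)=A_n+\sum_j\tau_{t_j}(D_j)$. Since $\F_{s'}=\F_{s'}\F_s$,
\[
\tau_t\F_{s'}(A)=\F_{s'}(A_n)+\sum_{j=0}^{n-1}\tau_{t_j}\F_{s'}\big(\F_s(D_j)-\tilde D_j\big)+\sum_{j=0}^{n-1}\tau_{t_j}\F_{s'}(\tilde D_j).
\]
Apply $d_{s'}(\,\cdot\,,X_{2(k+1)L})$. The first term contributes at most $C\delta$ by \eqref{zero}. The first sum contributes at most $Cn\delta$ by \eqref{defect}. Each term of the second sum is of the type in the definition of $\Delta_k$, with the set $X_{2L}$, and contributes at most $\Delta_k/(2n)$. This proves \eqref{rec}.
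\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
Let $X$ be any set with $\diam X\le L_*+2R$, and put $Y=X_{L_*}$. By \eqref{ass} and \eqref{scales},
\[
1\le s_*\le K^{-60}\beta,\qquad s_*\Phi(Y)\le CK^{-60},\qquad J|Y|s_*\le CE^{-1-\nu/2}.
\]
So \eqref{adm} holds if $C_1$ is large, and Proposition~\ref{prop:filter} gives
\begin{equation}\label{block}
d_{s_*}(\F_{s_*}(A),X_{L_*})\le E^{-7}2^{-K}\|A\|\qquad\text{for }A=A^*\in\A(X).
\end{equation}
Take $X=Q_R$ and $A=H_Q$, so that $\|A\|\le CE^{-\nu/2}$. With $\sigma=s_*/(2K)$, \eqref{band} and Lemma~\ref{lem:two} give
\[
\|\F_{s_*}(H_Q)\|_{0,s_*/K}\le C\|H_Y\|_{\sigma,\sigma}\le CK/s_*=CK^{61}E.
\]
Lemma~\ref{lem:trunc} yields $k_Q$, with an error at most $C(E^{-7-\nu/2}+K)2^{-K}$. This is at most $2^{-K/2}$ for large $C_1$.
\end{proof}

\section{Quasi-locality of the thermal dynamics}\label{sec:ql}

Our second result applies to arbitrary observables, with no filter and no restriction on their support.

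\begin{thm}[Thermal Quasi-Locality]\label{thm:ql}
There is a constant $C_2$ with the following property. For non-empty $X\subset\Lambda$, $t\in\R$ and $0<\eps<1$ let
\begin{equation}\label{radius}
K=\Big\lceil C_2\log\frac{2|X|(1+|t|)}{\eps E}\Big\rceil,\qquad r=K^{62}\big(\sqrt E\,|t|+E^{-1/2}\big).
\end{equation}
Then there is a unitary $W\in\A(X_r)$ such that, with $a=1/(4E)$,
\begin{equation}\label{ql}
\|\tau_t(A)-W^*AW\|_{a,a}\le\eps\|A\|\qquad\text{for all }A\in\A(X).
\end{equation}
\end{thm}

Nothing here depends on $\Lambda$. Since $a\le\beta/4$, \eqref{ql} implies for every density matrix $\omega$ that
\begin{equation}\label{states}
\big|\tr\omega\,(\tau_t(A)-W^*AW)\big|\le\eps\|A\|\,\big\|\rho^{-1/4}\omega\rho^{-1/4}\big\|_{S^2}.
\end{equation}
Consider two perturbations of equilibrium for which the last factor is much smaller than $1/\eps$. If they agree on $X_r$, then observables in $X$ can hardly tell them apart at time $t$. For the Fermi gas with $\mu\le T$, and with $|X|$, $|t|$ and $1/\eps$ bounded by a power of $\beta$, the velocity in \eqref{radius} is $\sqrt T$ times a power of $\log\beta$.

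To avoid errors proportional to the volume, we will use the effective terms $k_Q$ only near $X$.

\begin{lem}[Comparison Dynamics]\label{lem:comp}
There is a constant $C_3$ with the following property. Let $K\ge C_3\log(2|X|(1+|t|)/E)$ be an integer with $K^{60}E\le1$, and let $r=K^{62}(\sqrt E|t|+E^{-1/2})$. Then there are unitaries $V\in\A$ and $W\in\A(X_r)$ such that
\begin{gather}
\|V-e^{-itH}\|_{0,2s_*}\le2^{-K/4},\qquad\|V^*-e^{itH}\|_{0,2s_*}\le2^{-K/4},\label{comp1}\\
\|V^*AV-W^*AW\|\le2^{-K/4}\|A\|\qquad\text{for all }A\in\A(X).\label{comp2}
\end{gather}
\end{lem}

\begin{proof}
Let $r'=K^3s_*$. Call a block \emph{near} if it meets $X_{r+r'}$, and \emph{far} otherwise. Set
\[
G=\sum_{Q\text{ near}}k_Q,\qquad G_{\rm far}=\sum_{Q\text{ far}}\F_{s_*}(H_Q),\qquad G'=\sum_{Q:\ Q_{R+L_*}\subset X_r}k_Q,
\]
and $V=e^{-it(G+G_{\rm far})}$, $W=e^{-itG'}$. We have $|X_{r+r'}|\le C|X|K^{62\nu}((1+|t|)/E)^\nu$. Hence, for large $C_3$,
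\begin{equation}\label{count}
(1+|t|)\,|X_{r+r'}|\,s_*^\nu\le2^{K/4}.
\end{equation}
Theorem~\ref{thm:eff} gives $\|H-G-G_{\rm far}\|_{0,2s_*}\le|X_{r+r'}|2^{-K/2}$. Now \eqref{comp1} follows from \eqref{count} and
\[
V-e^{-itH}=i\int_0^te^{-i(t-u)(G+G_{\rm far})}(H-G-G_{\rm far})e^{-iuH}\,du,
\]
together with the same formula for $-t$.

For \eqref{comp2}, let $\|A\|=1$ and $A(u)=e^{iuG'}Ae^{-iuG'}\in\A(X_r)$. Duhamel's formula gives
\begin{equation}\label{duh}
\|V^*AV-W^*AW\|\le|t|\sup_{|u|\le|t|}\big(\|[G-G',A(u)]\|+\|[G_{\rm far},A(u)]\|\big).
\end{equation}
Lemma~\ref{lem:LR} applies to $G$ with $\lambda=CK^{61}E$, $D=CL_*$ and $m\le C$. Since $r/L_*=K^{62}(E|t|+1)$, the first commutator is at most $|X|e^{-K}$.

A site $x$ in a far block has distance $d>r'$ from $X_r$. By Lemma~\ref{lem:LR} applied to $H$, we have $\|[\tau_v(h_x),A(u)]\|\le Ce^{-cd}$ for $|v|\le cd$. The decay of $\varphi$ then gives $\|[\F_{s_*}(h_x),A(u)]\|\le Ce^{-\sqrt{cd/s_*}}$. Summing over $x$,
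\[
\|[G_{\rm far},A(u)]\|\le C|X_r|\sum_{d>K^3s_*}d^{\nu-1}e^{-\sqrt{cd/s_*}}\le|X_r|s_*^\nu e^{-K}.
\]
Inserting both bounds in \eqref{duh} and using \eqref{count} proves \eqref{comp2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ql}]
If $K^{60}E>1$, then $r\ge K^{32}(|t|+1)$, and Lemma~\ref{lem:LR} gives \eqref{ql} even in operator norm. Otherwise take $V$ and $W$ from Lemma~\ref{lem:comp} and write
\[
\tau_t(A)-V^*AV=(e^{-itH}-V)^*Ae^{-itH}+V^*A(e^{-itH}-V).
\]
Since $2s_*\le a$, the bounds \eqref{holder}, \eqref{comp1} and \eqref{comp2} show that the left side of \eqref{ql} is at most $3\cdot2^{-K/4}\|A\|\le\eps\|A\|$.
\end{proof}

\section{Lieb-Robinson bounds for low frequency observables}\label{sec:LR}

We finally bound the out-of-time-order commutator. A strictly local observable can itself kick a particle to high momentum, so a slow light cone can only be expected for observables which transfer little energy. We therefore consider
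\[
A_E=\F_{1/E}(A).
\]
This operator has the same matrix elements as $A$ between eigenstates whose energies differ by at most $E/2$.

\begin{thm}[Thermal Lieb-Robinson Bound]\label{thm:LR}
There is a constant $C_4$ with the following property. Let $X,X'\subset\Lambda$ have diameter at most $E^{-1/2}$, and let $t\in\R$ and $0<\eps<1$. Suppose that
\[
\dist(X,X')\ge K^{65}\big(\sqrt E\,|t|+E^{-1/2}\big),\qquad K=\Big\lceil C_4\log\frac{2(1+|t|)}{\eps E}\Big\rceil .
\]
Then, for all $A\in\A(X)$ and $B\in\A(X')$, the commutator $\Gamma=[\tau_t(A_E),B_E]$ satisfies
\[
(\tr\rho\,\Gamma^*\Gamma)^{1/2}\le\|\Gamma\|_{0,1/(2E)}\le\eps\|A\|\,\|B\| .
\]
\end{thm}

For example, let $0<\gamma<1/130$ and let $|t|$ and $1/\eps$ be at most $\exp(E^{-\gamma})$. Then the velocity is $O(E^{1/2-65\gamma})$ as $E\to0$. The theorem is not a formal consequence of Theorem~\ref{thm:ql}, because products of observables require approximations in the one-sided norms.

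\begin{proof}
The first inequality holds because $b:=1/(2E)\le\beta/2$. For the second we may assume, at the cost of a factor $4$, that $A$ and $B$ are self-adjoint of norm at most $1$. Put $P=\tau_t(A_E)$ and $r_1=3K^{64}(\sqrt E|t|+E^{-1/2})$. We claim that there is $\tilde P\in\A(X_{r_1})$ with
\begin{equation}\label{approx}
\|\tilde P\|\le C,\qquad\|P-\tilde P\|_{0,b}\le C2^{-K/4}.
\end{equation}
If $K^{60}E>1$, then $r_1\ge K^{34}(|t|+1/E)$, and \eqref{approx} follows from Lemma~\ref{lem:LR} and \eqref{tail}.

Let $K^{60}E\le1$ and $A'=\F_{s_*}(A)$. By \eqref{block} and Lemma~\ref{lem:trunc} there is $\tilde A\in\A(X_{L_*})$ with $\|\tilde A\|\le C$ and $\|A'-\tilde A\|_{0,2s_*}\le2^{-K/2}$. If $C_4$ is large, Lemma~\ref{lem:comp} applies to the set $X_{L_*}$ and to every time $u$ with $|u|\le|t|+K^2/E$. Call the resulting unitaries $V_u$ and $W_u$. Then $W_u^*\tilde AW_u\in\A(X_{r_1})$, and
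\[
\tau_u(A')-V_u^*\tilde AV_u=(e^{iuH}-V_u^*)A'e^{-iuH}+V_u^*(A'-\tilde A)e^{-iuH}+V_u^*\tilde A(e^{-iuH}-V_u).
\]
We estimate the first term by \eqref{band}, using that $A'$ has bandwidth $1/s_*$. With \eqref{comp1} and \eqref{comp2} we obtain
\[
\|\tau_u(A')-W_u^*\tilde AW_u\|_{0,2s_*}\le C2^{-K/4}.
\]
Finally, $P=\int\varphi(v)\tau_{t+v/E}(A')\,dv$. Inserting this approximation for $|v|\le K^2$ and using \eqref{tail} proves \eqref{approx}.

In the same way $P'=B_E$ has an approximation $\tilde P'\in\A(X'_{r_1})$. Since $2r_1<\dist(X,X')$, the operators $\tilde P$ and $\tilde P'$ commute. As $P'$ has bandwidth $E$, \eqref{band} gives
\[
\|PP'-\tilde P\tilde P'\|_{0,b}\le e^{1/2}\|P-\tilde P\|_{0,b}\|P'\|+\|\tilde P\|\,\|P'-\tilde P'\|_{0,b}\le C2^{-K/4}.
\]
The same holds for the opposite order. Hence $\|\Gamma\|_{0,b}\le C2^{-K/4}\le\eps/4$ for large $C_4$.
\end{proof}

\appendix

\section{Local energy of the repulsive Fermi gas}\label{app:fermi}

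This appendix contains the proof of Proposition~\ref{prop:fermi}. Constants now depend only on $\nu$ and $|S|$. Put
\[
E_0=\max\{\mu,0\}+\beta^{-1}\log\beta,\qquad\ell=E_0^{-1/2}.
\]
Then $\sqrt{C_*}\le\ell\le\beta$ and $\beta^{-1}\le2E_0$. For $0\le\lambda\le1/2$ let $\langle\cdot\rangle=\langle\cdot\rangle_\lambda$ be the Gibbs state of $G=H-\mu N-\lambda H_Y$. We have
\begin{equation}\label{int}
\Phi(Y)=\int_0^{1/2}\langle H_Y\rangle_\lambda\,d\lambda .
\end{equation}
In $G$, every term of \eqref{fermi} carries a factor between $1/2$ and $1$. Fix $x_0\in\Lambda$, put $F_x=e^{-|x-x_0|/\ell}$, and define
\[
\mathcal E=\sum_xF_x\langle h_x\rangle,\qquad\mathcal N=\sum_{x,\alpha}F_x\langle n_{x\alpha}\rangle .
\]
We bound each of these quantities in terms of the other.

The energy-entropy balance inequality \cite[Theorem 5.3.15]{BR} states that
\[
\beta\langle A^*[G,A]\rangle\ge\langle A^*A\rangle\log\big(\langle A^*A\rangle/\langle AA^*\rangle\big).
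\]
Take $A=c_{x\alpha}$. Use $\langle AA^*\rangle\le1$ and $y\log(1/y)\le ay+e^{-a}$ with $a=\nu\log\ell$. This gives
\begin{equation}\label{eeb}
\RE\langle c_{x\alpha}^*[c_{x\alpha},G]\rangle\le\nu E_0\langle n_{x\alpha}\rangle+2E_0\ell^{-\nu}.
\end{equation}
Multiply by $F_x$ and sum over $x$ and $\alpha$. On the left, the chemical potential contributes $-\mu\mathcal N$. An interaction term contributes at least $\frac12F_xw_{x\alpha,y\alpha'}\langle n_{x\alpha}n_{y\alpha'}\rangle$.

For an edge term $D=(c_x-c_y)^*(c_x-c_y)$, with the spin index suppressed,
\[
\RE\langle c_x^*[c_x,D]\rangle=\RE\langle c_x^*(c_x-c_y)\rangle=\tfrac12\langle D+n_x-n_y\rangle .
\]
By the Cauchy-Schwarz inequality,
\[
|\langle n_x-n_y\rangle|=|\RE\langle(c_x+c_y)^*(c_x-c_y)\rangle|\le\big(2\langle n_x+n_y\rangle\langle D\rangle\big)^{1/2}.
\]
Also $|F_x-F_y|\le(F_x+F_y)/(2\ell)$. So the edge contributes at least
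\[
\tfrac18(F_x+F_y)\big(\langle D\rangle-\ell^{-2}\langle n_x+n_y\rangle\big).
\]
Since $\sum_xF_x\le C\ell^\nu$, we conclude from \eqref{eeb} that
\begin{equation}\label{EN}
\mathcal E\le C'\ell^{-2}(\mathcal N+1).
\end{equation}

The converse bound comes from the Pauli principle. Fix $0<\delta\le1/2$ with $C'\delta^2\le1/(2e)$. If $C_*\ge\delta^{-2}$, then $b=\lceil\delta\ell\rceil$ satisfies $b\le2\delta\ell\le\ell$. Cut $\Lambda$ into rectangular boxes $Q$ by a grid of mesh $b$. The graph Laplacian of $Q$ has a simple eigenvalue $0$, and its other eigenvalues are at least $2-2\cos(\pi/b)\ge4/b^2$. So the edge terms inside $Q$ add up to at least $4b^{-2}(N_Q-|S|)$, where $N_Q$ is the particle number in $Q$. Weight this bound by $\min_QF$ and sum over $Q$. As $F$ varies by at most a factor $e$ on $Q$,
\[
\mathcal N/e\le\tfrac14b^2\mathcal E+C(\ell/b)^\nu\le C'\delta^2(\mathcal N+1)+C\delta^{-\nu}.
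\]
Hence $\mathcal N\le C$, and $\mathcal E\le CE_0$ by \eqref{EN}.

This holds for all $x_0$ and $\lambda$. Covering $Y$ by at most $(1+\diam Y/\ell)^\nu$ sets of diameter at most $\ell$, we get
\[
\langle H_Y\rangle_\lambda\le CE_0(1+\sqrt{E_0}\diam Y)^\nu .
\]
By \eqref{int}, this proves \eqref{ass} with $E=C_*E_0$ for large $C_*$.\qed

\section{Optimality of the light cone}\label{app:opt}

A free particle with speed $v$ has Boltzmann weight about $e^{-\beta v^2/4}$. At an accuracy which is polynomial in $t$, speeds of order $(T\log t)^{1/2}$ are therefore visible. We make this precise.

\begin{proposition}\label{prop:opt}
Consider \eqref{fermi} with $\nu=|S|=1$, $w=0$ and $\mu=0$. Let $\beta$ be large, $\beta^2\le t\le e^{\beta/2}$, and let $\Lambda=[-M,M]$ with $M$ large depending on $\beta$ and $t$. There is an interval $X$ with $|X|\le3t$ such that, for $\eps=t^{-3}$ and
\[
r\le t\sqrt{\frac{\log t}{8\beta}},
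\]
no unitary $W\in\A(X_r)$ satisfies \eqref{ql}.
\end{proposition}

\begin{proof}
The one-particle quantities below converge as $M\to\infty$, so we compute them on $\Z$. There the one-particle Hamiltonian $h$ has dispersion $2-2\cos k\le k^2$. Put $k_0=(\log t/(2\beta))^{1/2}\le1/2$ and $X=[k_0t,5k_0t]\cap\Z$. Then $r\le k_0t/2$.

Let $u$ be a unit vector with Fourier transform proportional to $\eta(k/k_0)$, where $\eta$ is a fixed smooth function supported in $[1,2]$. Its group velocities lie in $[\frac32k_0,4k_0]$, and $k_0^2t\ge\sqrt t$. Repeated integration by parts therefore shows that, with $u_t=e^{-ith}u$,
\[
\|1_{X_r}u\|+\|1_{\Z\setminus X}u_t\|=O(t^{-2}).
\]
Let $c^*(u)=\sum_xu(x)c_x^*$. The operator $\gamma=c(u)+c^*(u)$ is a self-adjoint unitary. Put $\omega=\gamma\rho\gamma$ and $A=\sum_{x\in X}n_x$, so that $\|A\|\le3t$. From $\gamma c_x\gamma=u(x)\gamma-c_x$, and the same identity for $u_t$, one finds
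\[
\tr(\omega-\rho)\tau_t(A)=\|1_Xu_t\|^2-2\RE\langle1_Xu_t,(1+e^{\beta h})^{-1}u_t\rangle=1+o(1)
\]
as $\beta\to\infty$. On the other hand, $W^*AW$ is an even operator supported in $X_r$. Hence
\[
|\tr(\omega-\rho)W^*AW|\le\|[\gamma,W^*AW]\|\le2\|1_{X_r}u\|\,\|A\|=o(1).
\]
Finally,
\[
\|\rho^{-1/4}\omega\rho^{-1/4}\|_{S^2}\le\|\rho^{-1/4}\gamma\rho^{1/4}\|^2\le(1+\|e^{\beta h/4}u\|)^2\le(1+\sqrt t)^2 .
\]
If \eqref{ql} held with $\eps=t^{-3}$, then \eqref{states}, applied to $\omega$ and to $\rho$, would show that the two traces above differ by $O(1/t)$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARSS} H. Abdul-Rahman, R. Sims and G. Stolz, \emph{On the regime of localized excitations for disordered oscillator systems}, Lett. Math. Phys. \textbf{110} (2020).

\bibitem{AKL} I. Arad, T. Kuwahara and Z. Landau, \emph{Connecting global and local energy distributions in quantum spin models on a lattice}, J. Stat. Mech. (2016), 033301.

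\bibitem{APSS} J. Arbunich, F. Pusateri, I. M. Sigal and A. Soffer, \emph{Maximal speed of quantum propagation}, Lett. Math. Phys. \textbf{111} (2021), 62.

\bibitem{Blake} M. Blake, \emph{Universal charge diffusion and the butterfly effect in holographic theories}, Phys. Rev. Lett. \textbf{117} (2016), 091601.

\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed., Springer, 1997.

\bibitem{EKS} A. Elgart, A. Klein and G. Stolz, \emph{Manifestations of dynamical localization in the disordered XXZ spin chain}, Comm. Math. Phys. \textbf{361} (2018), 1083--1113.

\bibitem{GH} D. Gosset and Y. Huang, \emph{Correlation length versus gap in frustration-free systems}, Phys. Rev. Lett. \textbf{116} (2016), 097202.

\bibitem{GM} D. Gosset and E. Mozgunov, \emph{Local gap threshold for frustration-free spin systems}, J. Math. Phys. \textbf{57} (2016), 091901.

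\bibitem{HH} X. Han and S. A. Hartnoll, \emph{Quantum scrambling and state dependence of the butterfly velocity}, SciPost Phys. \textbf{7} (2019), 045.

\bibitem{Hastings} M. B. Hastings, \emph{Quasi-adiabatic continuation for disordered systems: applications to correlations, Lieb-Schultz-Mattis, and Hall conductance}, arXiv:1001.5280.

\bibitem{HK} M. B. Hastings and T. Koma, \emph{Spectral gap and exponential decay of correlations}, Comm. Math. Phys. \textbf{265} (2006), 781--804.

\bibitem{Knabe} S. Knabe, \emph{Energy gaps and elementary excitations for certain VBS-quantum antiferromagnets}, J. Stat. Phys. \textbf{52} (1988), 627--638.

\bibitem{KS} T. Kuwahara and K. Saito, \emph{Lieb-Robinson bound and almost-linear light cone in interacting boson systems}, Phys. Rev. Lett. \textbf{127} (2021), 070403.

\bibitem{LR} E. H. Lieb and D. W. Robinson, \emph{The finite group velocity of quantum spin systems}, Comm. Math. Phys. \textbf{28} (1972), 251--257.

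\bibitem{MSW} R. Masaoka, T. Soejima and H. Watanabe, \emph{Rigorous lower bound on dynamical exponents in gapless frustration-free systems}, arXiv:2406.06415.

\bibitem{MDSFT} M. M\"uller-Lennert, F. Dupuis, O. Szehr, S. Fehr and M. Tomamichel, \emph{On quantum R\'enyi entropies: a new generalization and some properties}, J. Math. Phys. \textbf{54} (2013), 122203.

\bibitem{NS} B. Nachtergaele and R. Sims, \emph{Lieb-Robinson bounds and the exponential clustering theorem}, Comm. Math. Phys. \textbf{265} (2006), 119--130.

\bibitem{OYL} A. Osborne, C. Yin and A. Lucas, \emph{Locality bounds for quantum dynamics at low energy}, Phys. Rev. B \textbf{109} (2024), 094310; arXiv:2310.02856.

\bibitem{RS} D. A. Roberts and B. Swingle, \emph{Lieb-Robinson bound and the butterfly effect in quantum field theories}, Phys. Rev. Lett. \textbf{117} (2016), 091602; arXiv:1603.09298.

\bibitem{SaSo} B. \c{S}ahino\u{g}lu and R. D. Somma, \emph{Hamiltonian simulation in the low-energy subspace}, npj Quantum Inf. \textbf{7} (2021), 119; arXiv:2006.02660.

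\bibitem{SS} S. Sahu and B. Swingle, \emph{Information scrambling at finite temperature in local quantum systems}, Phys. Rev. B \textbf{102} (2020), 184303; arXiv:2005.10814.

\bibitem{YL} C. Yin and A. Lucas, \emph{Finite speed of quantum information in models of interacting bosons at finite density}, Phys. Rev. X \textbf{12} (2022), 021039; arXiv:2106.09726.

\end{thebibliography}

\end{document}
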